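\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Blow-ups of the Toda lattice]{Blow-ups of the Toda lattice, the Painlev\'e divisor and degrees of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toda lattice, Painlev\'e divisor, real zeros of $\tau$-functions, Kostant cascade, finite Chevalley groups}

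\begin{abstract}
Casian and Kodama conjectured that the degree of their blow-up polynomial equals both the multiplicity of the Painlev\'e divisor and the number of real roots of the nilpotent $\tau$-functions. We prove both statements for all split semisimple Lie algebras. More precisely, we count the blow-ups on every real trajectory, for every spectrum, and we find the multiplicity of each $\tau$-function. We also recover the order of the associated finite Chevalley group from a generic fiber of any isospectral manifold with real spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper counts the blow-ups on the real trajectories of the Toda lattice of a real split semisimple Lie algebra $\g$ of rank $l$, and computes the multiplicity of its Painlev\'e divisor. Let $K$ be a maximal compact subgroup of the split group of $\g$, and let $\check K$ be the corresponding group for the transposed Cartan matrix.

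A solution $(a_j(t),b_j(t))_{1\le j\le l}$ is expressed by $l$ entire functions $\tau_j(t)$. It continues meromorphically through their zeros, the \emph{blow-ups}. For a regular real spectrum the compactified isospectral manifold is a union of polytopes $\Gamma_\epsilon$, $\epsilon\in\{\pm\}^l$, whose vertices are indexed by the Weyl group $W$. The \emph{Painlev\'e divisor} $\mathcal D_0$ is the zero set of $\prod_j\tau_j$, and $p_o$ is the point where all the $\tau_j$ vanish.

Casian and Kodama \cite{CK} counted blow-ups along the edges of $\Gamma_\epsilon$. From the resulting numbers $\eta(w,\epsilon)$ they formed graphs $\mathcal G_\epsilon$ and a polynomial $p(q)$ of degree $d=\eta(w_*,(-\dots-))$, where $w_*$ is the longest element. They proved that the graphs give the incidence numbers of the dual real flag manifold, that $p(q)=q^{-r}|\check K(\mathbb F_q)|$ with $r=\dim\check K-d$, and that $d$ is the dimension of a Borel subalgebra of $\mathrm{Lie}(\check K(\C))$. (Here $q$ is odd and $-1$ is a square in $\mathbb F_q$.) When $\g$ has no factor of type $E$ or $F$, they also showed that $d$ is the multiplicity of $\mathcal D_0$ at $p_o$ \cite[Theorem 1.3]{CK}. Their Conjecture 3.3, repeated in \cite{CK2}, says that this restriction is unnecessary, and that $d$ is the number of real roots of the Schur polynomials solving the nilpotent lattice. We prove both parts in a stronger form.
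\smallskip

Several $\tau$-functions may vanish at once, and such a blow-up has to be given a weight. Put $J(t)=\{j\mid\tau_j(t)=0\}$. For a set $J$ of simple roots, let $d_J$ be the number of positive roots of odd height in the span of $J$. A blow-up with $|J(t)|=1$ is called \emph{simple}; it has weight $1$. Our first theorem is proved in Section \ref{sec:proof}.

\begin{Theorem}\label{thm:count}
Consider any real solution of the Toda lattice with all $a_j\ne0$.
\begin{itemize}
\item[a)] If its spectrum is real, with multiple eigenvalues allowed, then it has finitely many blow-ups. If $\epsilon_j$ is the sign of $a_j(t)$ for $t\ll0$, then
\[
\sum_{t\in\R}d_{J(t)}=\eta(w_*,\epsilon)
=\#\Big\{\text{positive roots }\sum_jk_j\alpha_j\ \Big|\ \prod_j\epsilon_j^{k_j}=-1\Big\}.
\]
\item[b)] Otherwise it has infinitely many blow-ups in both time directions.
\end{itemize}
\end{Theorem}

The closest earlier result is that of Kodama and Ye \cite[Proposition 3.3]{KY}, which gives this count in type $A$ for distinct real eigenvalues and simple blow-ups. See \cite{KS} for a survey, and \cite{GS} for the question of completeness in type $A$.

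The nilpotent case of Theorem \ref{thm:count} yields the second part of the conjecture.

\begin{Corollary}\label{cor:roots}
Let $S_1,\dots,S_l$ be the nilpotent $\tau$-functions, regarded as polynomials in the first time $t_1$. For all real values of the other times, $\prod_jS_j$ has at most $d$ distinct real roots. It has exactly $d$ if and only if no two $S_j$ share a real root. In that case the real roots are simple, and this case holds outside a proper algebraic subset of the other times.
\end{Corollary}

In type $A$ this is a statement about an arbitrary real polynomial $f$ of degree $l$: if no two of the Hankel determinants $\det(f^{(i+k)})_{0\le i,k<j}$, $1\le j\le l$, share a real root, then together they have exactly $\lfloor(l+1)^2/4\rfloor$ real roots.
\smallskip

The second theorem, proved in Section \ref{sec:mult}, settles the first part of the conjecture. It also gives the relation between the individual $\tau$-functions and the degrees of $K$, which was left open in \cite[\S3.1]{CK}. Let $\mathcal K$ be Kostant's cascade of orthogonal roots and $\omega_j$ the fundamental weights.

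\begin{Theorem}\label{thm:mult}
For every $\g$ and every spectrum, the multiplicity of $\tau_j$ at $p_o$ is
\[
m_j=\sum_{\beta\in\mathcal K}\omega_j(\beta^\vee).
\]
The multiplicity of $\mathcal D_0$ at $p_o$ is $\sum_jm_j=d$. As $O$ runs over the orbits of $-w_*$ on the simple roots, the numbers $m_O=\sum_{j\in O}m_j$ are the degrees of the basic invariants of $K$. Hence $q^{-r}|K(\mathbb F_q)|=\prod_O(q^{m_O}-1)$.
\end{Theorem}

The proof of Theorem \ref{thm:count} extends $\eta$ from the vertices to a locally constant function. For a Lax matrix $L$ with real spectrum and all $a_j\neq0$, put $\eta(L)=\sum_{t<0}d_{J(t)}$, summed along the solution with initial value $L$. Let $\mathcal J=\det(\partial I_k/\partial b_j)$, where the Chevalley invariants $I_k$ are scaled so that $\mathcal J$ is the product of the positive roots at $a=0$. The formula of \cite[Theorem 1.2]{CK} is the limit $a\to0$, for regular spectrum, of the following identity, proved in Section \ref{sec:pq}.

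\begin{Theorem}\label{thm:fiber}
Fix a real spectrum and $a\in(\R^\times)^l$. Let $\mathcal F$ be the set of real Lax matrices with this spectrum and these $a_j$. If $\mathcal J$ has no zero on $\mathcal F$, as is the case for almost all $a$, then
\[
\sum_{L\in\mathcal F}\sgn\mathcal J(L)\;q^{\eta(L)}=
\begin{cases}q^{-r}|\check K(\mathbb F_q)|&\text{if all }a_j<0,\\ 0&\text{otherwise.}\end{cases}
\]
\end{Theorem}

Section \ref{sec:pq} also confirms the expectation of \cite[\S3.2]{CK} that a Bruhat cover lying in one component of $\Gamma_\epsilon\setminus\mathcal D_0$ is an edge of $\mathcal G_\epsilon$, and shows that the converse can fail. We do not determine the number of these components.
\smallskip

All three theorems can be seen in the nilpotent lattice of $\mathfrak{sl}(3,\R)$. There
\[
\tau_1=\tfrac12t_1^2+t_2,\qquad \tau_2=\tfrac12t_1^2-t_2,\qquad
a_1=-\tau_2/\tau_1^2,\qquad a_2=-\tau_1/\tau_2^2 .
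\]
For $t_2<0$ the function $\tau_1$ has two real roots and $\tau_2$ has none. For $t_2>0$ the roles are exchanged. For $t_2=0$ there is one blow-up, of weight $2$. Thus only the weighted total is constant. Each $\tau_j$ has multiplicity $1$ at the origin, the two simple roots form one orbit, and $q^{1+1}-1=q^{-1}|SO(3;\mathbb F_q)|$. Finally, $a$ determines the real numbers $\tau_1,\tau_2$, hence $t_2$ and $t_1^2$. If $a_1,a_2<0$, the fiber has one point before all blow-ups and one after them, which gives $q^2-1$. If the signs differ, a generic fiber is empty or has two points between the blow-ups, which gives $q-q=0$.

\section{Preliminaries and notations}

\subsection{The Lie algebra and the group}
Put $\Pi=\{1,\dots,l\}$. Let $e_i,f_i,h_i$ be Chevalley generators, $C_{j,i}=\alpha_j(h_i)$ the Cartan matrix, and $\Phi^+$ the positive roots. We grade $\g$ by height. Let $G$ be the group of real points of the simply connected group, with opposite Borel subgroups $B=HN$ and $B^*=HN^*$. Their Lie algebras are $\bb=\h+\n$ and $\bb^*=\h+\n^*$. A representative of $w\in W$ in $G$ is written $\bar w$.

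A subset $J\subset\Pi$ determines a semisimple subalgebra $\g_J$, a longest element $w_J$, and the sum $2\rho_J^\vee$ of its positive coroots. Put
\[
n_j^J=\omega_j(2\rho_J^\vee),\qquad n_j=n_j^\Pi .
\]

Let $V_j$ be the fundamental module with highest vector $v_j$ and lowest vector $v_j^-=\bar w_*v_j$. Let $v_j^*$ be the weight covector with $v_j^*(v_j)=1$, and put $\Delta_j(g)=v_j^*(gv_j)$. Then $\Delta_j(ngy)=\Delta_j(g)\Delta_j(y)$ for $n\in N^*$ and $y\in B$, and $N^*B$ is the set where no $\Delta_j$ vanishes.

Put $\Lambda=\sum e_i$ and $I=(I_1,\dots,I_l)$. We use the following results of Kostant \cite{K63,K78}.
\begin{itemize}
\item[(K1)] For $X\in\Lambda+\bb^*$ the centralizer $\g^X$ is abelian, with basis $\nabla I_k(X)$. The centralizer $\z=\g^\Lambda$ lies in $\n$ and has a homogeneous basis whose heights are the exponents of $\g$.
\item[(K2)] Two elements of $\Lambda+\bb^*$ with the same invariants are conjugate by a unique element of $N^*$, which depends continuously on them.
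\end{itemize}

\subsection{The Toda lattice and its $\tau$-functions}
The Lax matrices are the elements $L=\Lambda+b+\sum a_if_i$ with $b=\sum b_ih_i$, and the lattice is
\[
b_j'=a_j,\qquad a_j'=-\alpha_j(b)\,a_j .
\]
The invariants $I(L)$ are conserved. Let $Z$ be the set of real $L$ with all $a_i\neq0$. We say that $L$ has \emph{real spectrum} $\lambda$ if $I(L)=I(\lambda)$ with $\lambda\in\h$, and we denote the set of such $L\in Z$ by $Z_{\rm re}$. We always choose $\lambda$ with all $\alpha_i(\lambda)\le0$. It then depends continuously on $L$, because $I$ is proper and injective on a closed chamber. Note that $I(\Lambda+\lambda)=I(\lambda)$.

The substitution $(a,b,t)\mapsto(a,-b,-t)$ preserves the equations. It replaces $L$ by a conjugate of $-L$ under the complex group, so it also preserves $Z_{\rm re}$. We call it \emph{time reversal}.

\begin{Definition}
A \emph{$\tau$-system} is a tuple $(\tau_j)_{j\in\Pi}$ of entire functions, real on $\R$ and none identically zero, such that
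\begin{equation}\label{bil}
\tau_j\tau_j''-(\tau_j')^2=\kappa_j\prod_{k\ne j}\tau_k^{-C_{j,k}}
\end{equation}
for some real constants $\kappa_j$, possibly zero.
\end{Definition}

A $\tau$-system gives the meromorphic solution
\begin{equation}\label{ab}
b_j=\tau_j'/\tau_j,\qquad a_j=b_j'=\kappa_j\prod_k\tau_k^{-C_{j,k}},
\end{equation}
and this solution determines each $\tau_j$ up to a constant factor. The class of $\tau$-systems is stable under real affine changes of $t$ and under multiplication of the $\tau_j$ by nonzero real constants. It is also stable under locally uniform limits in which no limit function is zero: the $\kappa_j$ converge, as one sees by evaluating \eqref{bil} at a general point.

The next lemma is the standard solution formula (compare \cite{FH}).

\begin{Lemma}\label{lem:bil}
Let $X\in\Lambda+\bb^*$, $g\in G$, and suppose that $Y=\Ad(g^{-1})X$ lies in $\sum\kappa_if_i+\bb$. Then $\tau_j(t)=\Delta_j(\exp(tX)g)$ satisfies \eqref{bil}. In particular, $\tau_j^L(t)=\Delta_j(\exp tL)$ gives the solution with initial value $L$.
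\end{Lemma}

\begin{proof}
Put $g_t=\exp(tX)g$, so that $g_t'=Xg_t=g_tY$. We have $Yv_j\equiv\kappa_jf_jv_j$ modulo $v_j$, and $v_j^*X\equiv v_j^*e_j$ modulo $v_j^*$. The left side of \eqref{bil} is therefore
\[
\langle v_j^*\wedge v_j^*X,\ g_t(v_j\wedge Yv_j)\rangle
=\kappa_j\langle v_j^*\wedge v_j^*e_j,\ g_t(v_j\wedge f_jv_j)\rangle .
\]
As a function of $g_t\in G$, the last pairing is left $N^*$-invariant and right $N$-invariant. On $H$ it is the character $2\omega_j-\alpha_j=-\sum_{k\ne j}C_{j,k}\omega_k$. So it equals $\prod_{k\neq j}\Delta_k^{-C_{j,k}}$. For $X=L$ and $g=1$ we have $\tau_j(0)=1$, $\tau_j'(0)=b_j$ and $\kappa_j=a_j$.
\end{proof}

\begin{Lemma}\label{lem:jacobi}
Let $L\in Z$.
\begin{itemize}
\item[a)] Every $G$-conjugate of $\bb$ containing $L$ is opposite to both $\bb$ and $\bb^*$.
\item[b)] The map $I:Z\to\R^l$ is a submersion at $L$. Hence the elements with regular spectrum are dense in $Z_{\rm re}$.
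\item[c)] If $L$ has real spectrum $\lambda$, there are constants $c_j\ne0$ and an element $u\in N$, continuous in $L\in Z_{\rm re}$, such that
\[
\tau_j^L(t)=c_j\,v_j^*\big(\exp(t(\Lambda+\lambda))\,u\,v_j^-\big).
\]
If $\lambda=0$, then $u\in\exp\z$.
\end{itemize}
\end{Lemma}

\begin{proof}
a) Suppose $L\in\Ad(y\bar w)\bb$ with $y\in B$. The element $\Ad(y^{-1})L$ of $\Ad(\bar w)\bb$ has a nonzero component along every $f_i$. So $w^{-1}\alpha_i<0$ for all $i$, and $w=w_*$. For $\bb^*$, argue in the same way with the $e_i$.

b) By (K1), a relation among the $dI_k$ on $Z$ at $L$ gives a nonzero $\xi\in\g^L$ with no components of heights $0$ and $1$. Write $\xi=\xi'+\xi''$, with heights $<0$ and $\ge2$. Then $[L,\xi']$ has heights $\le0$ and $[L,\xi'']$ has heights $\ge1$, so both vanish. The top component of $\xi'$ commutes with $\Lambda$, and $\z\subset\n$ forces $\xi'=0$. The bottom component of $\xi''$ commutes with the principal nilpotent $\sum a_if_i$, so likewise $\xi''=0$. This is a contradiction.

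c) By (K2), $\Lambda+\lambda=\Ad(n)L$ with $n\in N^*$. Since $L\in\Ad(n^{-1})\bb$, part a) gives $n=u\bar w_*y$ with $u\in N$ and $y\in B$ continuous in $n$. The formula follows, with $c_j=\Delta_j(y)$. If $\lambda=0$, then $\Ad(u^{-1})\Lambda=\Ad(\bar w_*y)L$ has no component of height $>1$, so it equals $\Lambda$.
\end{proof}

\subsection{Signs and the numbers $\eta(w,\epsilon)$}
Regard $\epsilon$ as the character of the root lattice with $\epsilon(\alpha_i)=\epsilon_i$. The action $s_i:\epsilon_j\mapsto\epsilon_j\epsilon_i^{C_{j,i}}$ of \cite{CK} is then $(w^{-1}\epsilon)_j=\epsilon(w\alpha_j)$. For a reduced word $w=s_{j_1}\cdots s_{j_m}$, the number $\eta(w,\epsilon)$ is defined in \cite{CK} as the number of $k$ with $\epsilon(s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k})=-1$. Thus
\begin{equation}\label{eta}
\eta(w,\epsilon)=\#\{\alpha\in\Phi^+\mid w^{-1}\alpha<0,\ \epsilon(\alpha)=-1\},
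\end{equation}
and in particular $d=d_\Pi$. For $\epsilon=(-\dots-)$ this is the odd length of $w^{-1}$, studied in \cite{BC,St}. Put
\begin{equation}\label{peps}
p_\epsilon(q)=(-1)^{\ell(w_*)}\sum_{w\in W}(-1)^{\ell(w)}q^{\eta(w,\epsilon)} .
\end{equation}
By \cite[Proposition 3.1 and Theorem 1.2]{CK}, $p_\epsilon=0$ unless $\epsilon=(-\dots-)$, in which case $p_\epsilon(q)=p(q)=q^{-r}|\check K(\mathbb F_q)|$.

\section{Blow-ups and their weights}

The proof of Theorem \ref{thm:count} a) uses no classification. It has four steps.
\begin{enumerate}
\item Rescale a cluster of colliding blow-ups to a nilpotent solution of a subsystem (Proposition \ref{prop:conserve}).
\item Show that no blow-up escapes to infinity while the spectrum stays real (Proposition \ref{prop:escape}).
\item Count the blow-ups of trajectories close to the edges of $\Gamma_\epsilon$ (Proposition \ref{prop:regular}).
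\item Combine these by induction on the rank, and identify the weight of $p_o$ (Section \ref{sec:proof}).
\end{enumerate}

\subsection{Orders of vanishing and the nilpotent lattice}
The first lemma is known from the Painlev\'e analysis of \cite{AvM,FH}.

\begin{Lemma}\label{lem:orders}
For a $\tau$-system, let $J=J(t_0)$. Then $\tau_j$ has order exactly $n_j^J$ at $t_0$.
\end{Lemma}

\begin{proof}
Let $k_j$ be the orders. For $j\in J$ the left side of \eqref{bil} has order exactly $2k_j-2$. Hence $\alpha_j(\sum_{i\in J}k_ih_i)=2$ for all $j\in J$, that is, $\sum k_ih_i=2\rho_J^\vee$.
\end{proof}

For $\xi\in\g$ put
\begin{equation}\label{theta}
\Theta_j(\xi)=\Delta_j(\exp(\xi)\bar w_*),\qquad S_j=\Theta_j|_{\z}.
\end{equation}
For $X\in\Lambda+\bb^*$, the restrictions of the $\Theta_j$ to $\g^X$ are the $\tau$-functions of the hierarchy with invariants $I(X)$, with $p_o$ placed at the origin. The times are the coordinates in the basis $\nabla I_k(X)$.

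The polynomials $S_j$ are the nilpotent $\tau$-functions. When $\z$ is graded by height, $S_j$ is weighted homogeneous of weight $n_j$. In type $A$ it is, up to sign, the corner $j\times j$ minor of the Toeplitz matrix $\exp\xi$. This is the Schur polynomial of \cite{CK}. It is also, up to sign, the $j$th Hankel determinant of $f(t)=S_1(\xi+t\Lambda)$, and $f$ is an arbitrary polynomial of degree $l$ up to scale.

\begin{Lemma}\label{lem:nil}
\begin{itemize}
\item[a)] The polynomials $S_j(\xi+t\Lambda)$ have degree $n_j$ in $t$, with leading coefficient $S_j(\Lambda)\ne0$. They form a $\tau$-system whose constants $\kappa_j$ are nonzero and independent of $\xi$.
\item[b)] If $\omega_{j^*}=-w_*\omega_j$, then $S_j(-\xi)$ is a nonzero constant multiple of $S_{j^*}(\xi)$.
\item[c)] The only common zero of $S_1,\dots,S_l$ in $\z\otimes\C$ is $0$.
\end{itemize}
\end{Lemma}

\begin{proof}
a) By the representation theory of the principal $\mathfrak{sl}_2$, $\Lambda^{n_j}v_j^-$ is a nonzero multiple of $v_j$. Apply Lemma \ref{lem:bil} with $X=\Lambda$ and $g=\exp(\xi)\bar w_*$, for which $Y=\Ad(\bar w_*^{-1})\Lambda$.

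b) This follows from $V_{j^*}\cong V_j^*$, in which $v_j^*$ is a lowest vector.

c) Lemmas \ref{lem:bil} and \ref{lem:orders} and (K2) hold over $\C$ as well. If $\xi$ is a common zero, then Lemma \ref{lem:orders} and a) give $S_j(\xi+t\Lambda)=S_j(\Lambda)t^{n_j}$. Let $\zeta$ be either $\Lambda$ or $\xi+\Lambda$. No $S_j(\zeta)$ vanishes, so $\exp(\zeta)\bar w_*=ny$ with $n\in N^*$ and $y\in B$. The element
\[
L=\Ad(n^{-1})\Lambda=\Ad(y\bar w_*^{-1})\Lambda
\]
lies in $\Lambda+\bb^*$ and has heights $\ge-1$, so it is a Lax matrix. We have
\[
\tau^L_j(t)=S_j(\zeta+t\Lambda)/S_j(\zeta)=(1+t)^{n_j}.
\]
Both choices of $\zeta$ thus give the same $L$, hence the same $n$ by (K2), hence the same flag $\exp(\zeta)\bar w_*B$. Since $N$ acts freely on its open orbit in $G/B$, we get $\xi=0$.
\end{proof}

\subsection{Conservation of the weighted count}

\begin{Definition}
A \emph{model of type $J$} is a $\tau$-system $(Q_j)_{j\in J}$ for $\g_J$ in which $Q_j$ is a polynomial of degree $n_j^J$. Let $\mathcal P$ be a family of subsets of $\Pi$, closed under taking subsets. Weights $(\nu_J)_{J\in\mathcal P}$ with $\nu_\emptyset=0$ are \emph{consistent} if every model of type $J\in\mathcal P$ satisfies $\sum_{t\in\R}\nu_{J(t)}=\nu_J$.
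\end{Definition}

For a model we have $b_j\sim n_j^J/t$ and $a_j\sim-n_j^J/t^2$ at infinity. It is therefore a solution for $\g_J$ with spectrum $0$ and $\epsilon=(-\dots-)$. By Lemma \ref{lem:jacobi} c), the models of type $\Pi$ are the systems $S_j(\xi+t\Lambda)$, up to constant factors.

\begin{Proposition}\label{prop:conserve}
Let $(\nu_J)_{J\in\mathcal P}$ be consistent. Let $\tau$-systems $\tau^{(s)}$ converge locally uniformly to a $\tau$-system $\tau$ as $s\to\infty$. Let $A\subset\R$ be a compact interval such that $\tau$ has no blow-up at its ends and $J(t)\in\mathcal P$ for all $t\in A$. Then, for large $s$, the sum $\sum_{t\in A}\nu_{J(t)}$ is the same for $\tau^{(s)}$ as for $\tau$.
\end{Proposition}

\begin{proof}
We use induction on $\max_{t\in A}|J(t)|$, the value $0$ being trivial. It suffices to treat a small disc $U$ around one real blow-up $t_0$ of $\tau$, with $J=J(t_0)$. It also suffices to show that every subsequence has a further subsequence along which the sum over $U\cap\R$ equals $\nu_J$.

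By Lemma \ref{lem:orders} and Hurwitz's theorem, $\tau_j^{(s)}$ has exactly $n_j^J$ zeros in $U$, counted with multiplicity, and they tend to $t_0$. Write $\tau_j^{(s)}=u_j^{(s)}P_j^{(s)}$, where $P_j^{(s)}$ is the monic real polynomial with these zeros. By the maximum principle, $u_j^{(s)}$ converges uniformly on $U$ to a function $u_j$ with $u_j(t_0)\ne0$.

Let $c_s\in\R$ be the mean of the roots of $\prod_jP_j^{(s)}$, and let $r_s$ be their greatest distance from $c_s$. If $r_s=0$, there is a single blow-up, of type $J$, and the sum is $\nu_J$. So assume $r_s>0$. Along a subsequence, the $\tau$-systems
\[
\tilde\tau_j^{(s)}(z)=r_s^{-n_j^J}\,\tau_j^{(s)}(c_s+r_sz)
\]
converge locally uniformly on $\C$ to $u_j(t_0)Q_j(z)$, with $Q_j$ monic of degree $n_j^J$. Here $Q_j=1$ for $j\notin J$, so $(Q_j)_{j\in J}$ is a model of type $J$.

The roots of $\prod Q_j$ lie in the closed unit disc, have mean $0$, and include one of modulus $1$. So they are not all equal. If all $Q_j$ with $j\in J$ vanished at one point, Lemma \ref{lem:orders} would place all the roots at that point. Hence every blow-up of the model has a type strictly contained in $J$.

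The induction hypothesis now applies to $\tilde\tau^{(s)}$ on $[-2,2]$. For large $s$ its sum is that of the model, which is $\nu_J$ by consistency. This is also the sum for $\tau^{(s)}$ over $U\cap\R$.
\end{proof}

\section{Trajectories with real spectrum}

\subsection{Blow-ups do not escape to infinity}
Total positivity was used to exclude blow-ups by Gekhtman and Shapiro \cite{GS}. We need an estimate that stays uniform when eigenvalues collide.

For a word $\mathbf i=(i_1,\dots,i_k)$ put $e_{\mathbf i}=e_{i_k}\cdots e_{i_1}$. Berenstein and Zelevinsky \cite[Theorem 5.8]{BZ} proved that every generalized minor of a product of elements $\exp(s_me_{i_m})$, for an arbitrary word, is a polynomial in the $s_m$ with nonnegative coefficients. We choose $\bar w_*$ to be the representative used there. Taking the multilinear coefficient gives
\begin{equation}\label{pos}
v_j^*(e_{\mathbf i}v_j^-)\ge0\quad\text{for all words }\mathbf i .
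\end{equation}

\begin{Proposition}\label{prop:escape}
Every point of $Z_{\rm re}$ has a neighborhood $U$ in $Z_{\rm re}$ and a number $T$ such that $\tau_j^L(t)\neq0$ for all $j$, all $L\in U$ and all real $|t|\ge T$.
\end{Proposition}

\begin{proof}
By time reversal it suffices to treat $t>0$. For real $x_0,\dots,x_m$ put
\[
D(x_0,\dots,x_m)=\int_{s_i\ge0,\ s_0+\dots+s_m=t}e^{s_0x_0+\dots+s_mx_m}\,ds_1\cdots ds_m .
\]
This function is positive, symmetric, and increasing in each variable. Repeating the variable $x_i$ multiplies the integrand by $s_i$. So if $x_0\ge x_1,\dots,x_m$, then
\begin{equation}\label{dd}
t\,D(x_1,\dots,x_m)=\sum_{i=1}^mD(x_i,x_1,\dots,x_m)\le m\,D(x_0,\dots,x_m).
\end{equation}

Fix $j$, write $n=n_j$, and put $\phi_{\mathbf i}(t)=v_j^*(\exp(t(\Lambda+\lambda))e_{\mathbf i}v_j^-)$ for a word $\mathbf i$ of length $k\le n$. Duhamel's formula gives
\[
\phi_{\mathbf i}(t)=\sum_{\mathbf i'}D(x_k,\dots,x_n)\,v_j^*(e_{\mathbf i'}v_j^-).
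\]
Here $\mathbf i'=(i_1,\dots,i_n)$ runs over the words of length $n$ beginning with $\mathbf i$, and $x_m=(w_*\omega_j+\alpha_{i_1}+\dots+\alpha_{i_m})(\lambda)$. Since all $\alpha_i(\lambda)\le0$, we have $x_0\ge x_1\ge\dots\ge x_n$. By irreducibility of $V_j$, some number in \eqref{pos} is positive. So \eqref{pos} and \eqref{dd} give
\[
\phi_\emptyset(t)>0,\qquad 0\le\phi_{\mathbf i}(t)\le(n/t)^k\phi_\emptyset(t).
\]

Choose a basis of $V_j$ among the vectors $e_{\mathbf i}v_j^-$. For $u\in N$ we can then write $uv_j^-=v_j^-+\sum_{\mathbf i\ne\emptyset}c_{\mathbf i}(u)e_{\mathbf i}v_j^-$ with continuous coefficients. By Lemma \ref{lem:jacobi} c),
\[
\tau_j^L(t)=c_j\phi_\emptyset(t)\big(1+O(1/t)\big),
\]
where the error is locally uniform in $L\in Z_{\rm re}$.
\end{proof}

In particular, the sign vector $\epsilon(L)$ of $a(t)$ for $t\ll0$ is well defined and locally constant on $Z_{\rm re}$.

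\subsection{Trajectories near the edges of the polytope}\label{sec:regular}
The idea of counting near the edges comes from \cite{KY,CK}. Let $L\in Z$ have regular real spectrum $\lambda$, and put $\epsilon=\epsilon(L)$. By (K2), and since $\Lambda+\lambda$ is $N$-conjugate to $\lambda$, we can write $L=\Ad(g)\lambda$ with $g\in G$. For $x\in\h$ put
\[
\tau_j(x)=\Delta_j(g\exp(x)g^{-1})=\sum_\mu c_{j,\mu}e^{\mu(x)},
\]
where $\mu$ runs over the weights of $V_j$. By Lemma \ref{lem:bil}, $t\mapsto\tau(x+t\lambda)$ satisfies \eqref{bil} with $\kappa_j=a_j(L)$. When no $\tau_j(x)$ vanishes, let $L(x)\in Z$ be the value of this solution at $t=0$.

Both $\Ad(g\bar w)\bb$ and $\Ad(g\bar w)\bb^*$ contain $L$. By Lemma \ref{lem:jacobi} a), $g\bar w$ and its inverse lie in $N^*B$. Hence
\[
c_{j,w\omega_j}=\Delta_j(g\bar w)\,\Delta_j((g\bar w)^{-1})\neq0 .
\]
For large $M$, this term dominates $\tau_j$ on
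\[
\Omega_w=\{x\in\h\mid(w\alpha_i)(x)\ge M\text{ for all }i\}.
\]
So no $\tau_j$ vanishes on $\Omega_w$, and by \eqref{ab}
\begin{equation}\label{vertex}
L(x)\to\Lambda+w^{-1}\lambda\quad\text{as all }(w\alpha_i)(x)\to+\infty .
\end{equation}
Letting $t\to-\infty$ in $L(x+t\lambda)$ shows that every $L(x)$ has spectrum $\lambda$.

\begin{Proposition}\label{prop:regular}
\begin{itemize}
\item[a)] On $\Omega_w$ the sign of $a_j$ is $\epsilon(w\alpha_j)$.
\item[b)] Let $x$ lie in the open chamber containing $\Omega_w$, and suppose that the numbers $t_\alpha=-\alpha(x)/\alpha(\lambda)$, $\alpha\in\Phi^+$, are distinct. For large $R$, the trajectory $L(Rx+t\lambda)$ has exactly $\eta(w_*,\epsilon)$ blow-ups. All are simple, and $\eta(w,\epsilon)$ of them have $t<0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $y$ be a relative interior point of the wall between the chambers of $v$ and $vs_i$. For $j\ne i$, the only weight of $V_j$ that is maximal at $y$ is $v\omega_j$. For $j=i$ there are two, $v\omega_i$ and $vs_i\omega_i$. So, as $R\to\infty$, the function $e^{-R(v\omega_j)(y)}\tau_j(Ry+t\lambda)$ converges locally uniformly in $t\in\C$. The limit is a nonzero multiple of an exponential for $j\neq i$. For $j=i$ it is
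\[
\psi(t)=ce^{kt}+c'e^{k't},\qquad c=c_{i,v\omega_i},\quad c'=c_{i,vs_i\omega_i},\quad k\ne k' .
\]

Let $\epsilon^v$ be the sign vector of $a$ on $\Omega_v$. In \eqref{ab}, $a_i$ contains $\tau_i$ to an even power, so for large $R$ it has sign $\epsilon_i^v$ at $Ry+t\lambda$. Where $\psi\ne0$ it converges to
\[
(\psi'/\psi)'=cc'(k-k')^2e^{(k+k')t}/\psi^2 .
\]
Hence $\sgn(cc')=\epsilon_i^v$, and \eqref{ab} gives $\epsilon_j^{vs_i}=\epsilon_j^v(\epsilon_i^v)^{C_{j,i}}$. Since $t\lambda\in\Omega_1$ for $t\ll0$, we have $\epsilon^1=\epsilon$, and a) follows by induction on length. We also see that $\psi$ has one real zero, which is simple, if $\epsilon(v\alpha_i)=-1$, and none otherwise.

The line $Rx+t\lambda$ meets $\ker\alpha$ at $t=Rt_\alpha$. Outside intervals of a fixed large length centered at these times, it lies in $\bigcup_v\Omega_v$. On the interval of $\alpha$, apply the above with $y=x+t_\alpha\lambda$. For large $R$ this interval contains one simple blow-up if $\epsilon(\alpha)=-1$, and none otherwise. Finally, $t_\alpha<0$ if and only if $w^{-1}\alpha<0$. Now b) follows from \eqref{eta}.
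\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:proof}

\begin{proof}[Proof of part a)]
We use induction on the rank. Part a) for the algebras $\g_J$ shows that the weights $\nu_J=d_J$, $J\subsetneq\Pi$, are consistent. We first find a weight $\nu_\Pi$ that extends them consistently.

If $l=1$, take $\nu_\Pi=1$. Let $l\ge2$ and $\xi\in\z\setminus\R\Lambda$. By Lemma \ref{lem:nil}, the model $S_j(\xi+t\Lambda)$ has no blow-up of type $\Pi$, and its roots are locally bounded in $\xi$. By Proposition \ref{prop:conserve}, its weighted count is locally constant on $\z\setminus\R\Lambda$. For $l\ge3$ this set is connected. For $l=2$ its two components are exchanged by $\xi\mapsto-\xi$, which preserves the count by Lemma \ref{lem:nil} b).

So the count is a constant, and we call it $\nu_\Pi$. A model with $\xi\in\R\Lambda$ has a single blow-up, of type $\Pi$. Hence the weights $(\nu_J)_{J\subset\Pi}$ are consistent.

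For $L\in Z_{\rm re}$ put $\mathcal N(L)=\sum_{t\in\R}\nu_{J(t)}$. By Propositions \ref{prop:conserve} and \ref{prop:escape}, $\mathcal N$ is finite and locally constant on $Z_{\rm re}$.

Suppose that $L$ has regular spectrum, and use the notation of Section \ref{sec:regular}. The weighted count of $t\mapsto\tau(x+t\lambda)$ equals $\mathcal N(L(x+t_0\lambda))$ for any $t_0$ that is not a blow-up. So it is locally constant in $x$, and therefore constant on $\h$. Proposition \ref{prop:regular} b) then gives
\begin{equation}\label{total}
\mathcal N(L)=\eta(w_*,\epsilon(L)).
\end{equation}
Both sides are locally constant, so by Lemma \ref{lem:jacobi} b) the equality holds on all of $Z_{\rm re}$.

Apply \eqref{total} to the model $S_j(t\Lambda)$. It gives $\nu_\Pi=\eta(w_*,(-\dots-))=d_\Pi$. Thus \eqref{total} is the required formula.
\end{proof}

\begin{proof}[Proof of part b)]
By time reversal, it suffices to show that a solution with no blow-up for $t\ge T$ has real spectrum. For $t\geq T$ each $a_j$ has constant sign, so $b_j=\tau_j'/\tau_j$ is monotone.

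The function $\tau_j$ is a nonzero exponential polynomial. It grows at most exponentially, so $b_j$ does not tend to $+\infty$. If $b_j\to-\infty$, then $\tau_j$ decays faster than every exponential. Its Laplace transform would then be entire, although it is a nonzero rational function vanishing at infinity.

So $b(t)$ has a limit $b_\infty\in\h$, and $\sum_j|a_j|$ is integrable on $[T,\infty)$. Along some sequence of times, $L(t)$ therefore tends to $\Lambda+b_\infty$. Hence $I(L)=I(b_\infty)$.
\end{proof}

The weights $d_J$ are now known to be consistent. Proposition \ref{prop:conserve} on $[-T,0]$, with $T$ from Proposition \ref{prop:escape}, gives the following.

\begin{Corollary}\label{cor:eta}
The function $\eta(L)=\sum_{t<0}d_{J(t)}$ is locally constant on $Z_{\rm re}$.
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{cor:roots}]
The weighted count is $d$. We have $d_J\ge|J|$, and $d_J=1$ exactly when $|J|=1$. In that case the root is simple by Lemma \ref{lem:orders}. It remains to prove genericity.

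Suppose that two of the $S_j$ have a nonconstant common factor. This factor and the other $l-2$ polynomials are weighted homogeneous, so they have a nonzero common complex zero. This contradicts Lemma \ref{lem:nil} c). The $S_j$ are thus pairwise coprime. Their leading coefficients in $t_1$ are constants, so their pairwise resultants are nonzero polynomials in the other times.
\end{proof}

In the same way, a trajectory in the interior of $\Gamma_{-\dots-}$ meets $\mathcal D_0$ at most $d$ times, with equality exactly when all its blow-ups are simple. Such trajectories exist by Proposition \ref{prop:regular}. This proves the description of $\deg p$ as a maximal intersection number proposed in \cite[\S3.1]{CK}.

\section{Multiplicity of the Painlev\'e divisor and the degrees of $K$}\label{sec:mult}

This section proves Theorem \ref{thm:mult}. By \eqref{theta}, we must show that $\Theta_j|_{\g^X}$ has order $m_j$ at $0$ for every $X\in\Lambda+\bb^*$. We may assume that $\g$ is simple.

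\subsection{The cascade and the lower bound}
For connected $J\subset\Pi$, let $\theta_J$ be the highest root of $\g_J$, and let $J'\subset J$ be the set of simple roots orthogonal to it. The cascade is defined by $\mathcal K(J)=\{\theta_J\}\cup\mathcal K(J')$, with a union over components for disconnected sets, and $\mathcal K=\mathcal K(\Pi)$.

We use three facts from \cite[Theorem 1.8, Proposition 1.10, Theorem 2.8]{K12}. The roots of $\mathcal K$ are mutually orthogonal. The product of their reflections is $w_*$, and so $s_{\theta_J}w_J=w_{J'}$. The $B^*$-orbit of the sum of root vectors $z=\sum_{\beta\in\mathcal K}e_\beta$ is open in $\g/\bb^*$.

The numbers $m_j$ occur in other settings. They are degrees of invariants in $S(\n)$ \cite{K12} and PBW degrees of the modules $V_j$ \cite{BBDF}, and $\frac12\sum\beta^\vee$ is the cascade element of \cite{Pa}. The first assertion below is a form of these known facts. The new point is that the order does not increase on restriction to the $l$-dimensional spaces $\g^X$.

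\begin{Proposition}\label{prop:lower}
The function $\Theta_j$ on $\g$ has order $m_j$ at $0$. If $S_j$ has order $m_j$, then so does $\Theta_j|_{\g^X}$ for every $X\in\Lambda+\bb^*$. Moreover $\sum_jm_j=d$.
\end{Proposition}

\begin{proof}
Let $P(\xi)=v_j^*(\xi^mv_j^-)/m!$ be the lowest term of $\Theta_j$. By polarization and the Poincar\'e--Birkhoff--Witt theorem, $v_j^*(y_1\cdots y_kv_j^-)=0$ for all $y_i\in\g$ when $k<m$. For $k=m$ this expression is therefore symmetric, and it vanishes if some $y_i\in\bb^*$. So $P$ is a polynomial on $\g/\bb^*$.

Under $B^*$, $P$ transforms by the character $\omega_j-w_*\omega_j$. Since the orbit of $z$ is open, $P(z)\neq0$. The element $\mu=\sum_{\mathcal K}\beta^\vee$ satisfies $[\mu,z]=2z$ and $w_*\mu=-\mu$. Evaluating $P$ at $\Ad(\exp s\mu)z$ gives $2m=(\omega_j-w_*\omega_j)(\mu)=2m_j$.

Suppose that $P$ vanishes on $\g^X$. Then it vanishes on the centralizer of $X_s=e^{-s}\Ad(\exp s\rho_\Pi^\vee)X$. As $s\to\infty$ we have $X_s\to\Lambda$, so by (K1) $P$ vanishes on $\z$. This proves the second assertion.

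Put $\theta=\theta_\Pi$ and $\rho=\sum\omega_j$. The positive roots not orthogonal to $\theta$ are $\theta$ itself and $\rho(\theta^\vee)-1$ pairs with sum $\theta$. If $\theta$ has odd height, exactly $\rho(\theta^\vee)$ of these roots have odd height. Otherwise the type is $A_{2k}$, and their number is $2k=\rho(\theta^\vee)$ again. So $d_\Pi=\rho(\theta^\vee)+d_{\Pi'}$, and induction gives $d=\sum m_j$.
\end{proof}

\subsection{The upper bound}
Let $\pi_J:\n\to\n\cap\g_J$ be the projection along root spaces. It is a Lie homomorphism, so it maps $\z$ into the centralizer of $\Lambda_J=\pi_J\Lambda$. For $\xi\in\z$ put
\[
S_j^J(\xi)=\Delta_j(\exp(\xi)\bar w_J).
\]
Since $\omega_j-w_J\omega_j$ lies in the span of $J$, this depends only on $\pi_J\xi$. For $j\in J$ it is the nilpotent $\tau$-function of $\g_J$ evaluated at $\pi_J\xi$. For $j\notin J$ it is a nonzero constant.

Let $o_j^J$ be the order of $S_j^J$ at $0\in\z$, and put $o_j=o_j^\Pi$. The number $o_j^J$ depends only on the component of $J$ containing $j$. It remains to prove $o_j\le m_j$.

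Let $\xi_k$ denote a vector of height $k$ in a homogeneous basis of $\z$, with coordinate $t_k$. We take $\xi_1=\Lambda$.

\begin{Lemma}\label{lem:rules}
\begin{itemize}
\item[(A)] Let $J$ be connected, and suppose that $\pi_J\z$ contains the root vector $e_{\theta_J}$. Then $o_j^J\le\omega_j(\theta_J^\vee)+o_j^{J'}$. The hypothesis always holds if $J=\Pi$ or $|J|=1$.
\item[(B)] If $\pi_J\xi_k\ne0$, then for some $j\in J$ the number $k$ divides $n_j^J$ and $S_j^J$ contains the monomial $t_k^{n_j^J/k}$.
\item[(C)] Suppose that $S_j$ contains the monomial $t_k^m$, and that $m$ exceeds the sum of the coefficients of the $\alpha_i$, $i\notin J$, in $\omega_j-w_*\omega_j$. Then $\pi_J\xi_k\ne0$.
\item[(D)] $2o_j\le2+\sum_{k\ne j}|C_{j,k}|\,o_k$.
\end{itemize}
\end{Lemma}

\begin{proof}
(A) Choose $\zeta\in\z$ with $\pi_J\zeta=e_{\theta_J}$, and put $m=\omega_j(\theta_J^\vee)$. The extremal vector $\bar w_Jv_j$ has $\theta_J^\vee$-weight $-m$, and $s_{\theta_J}w_J=w_{J'}$. So $e_{\theta_J}^m\bar w_Jv_j$ is a nonzero multiple of $\bar w_{J'}v_j$. Since $\z$ is abelian,
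\[
\partial_\zeta^mS_j^J(\xi)=v_j^*(\exp(\xi)\,e_{\theta_J}^m\bar w_Jv_j)=c\,S_j^{J'}(\xi),\qquad c\neq0 .
\]
This gives the inequality. For the last sentence, use $e_{\theta_\Pi}\in\z$ and $\Lambda\in\z$.

(B) Apply Lemma \ref{lem:nil} c) for $\g_J$ to $\pi_J\xi_k$, and use homogeneity.

(C) If $\pi_J\xi_k=0$, every root occurring in $\xi_k$ involves a simple root outside $J$. Comparing weights then gives $v_j^*(\xi_k^mv_j^-)=0$, contrary to the assumption.

(D) By Lemma \ref{lem:nil} a), \eqref{bil} is an identity between polynomials on $\z$ with $\kappa_j\ne0$. Its left side has order at least $2o_j-2$.
\end{proof}

We number the simple roots as in \cite{Bou}. The data for types $E$ and $F$ are as follows.
\[
\begin{array}{c|l|l}
&(n_j)&(\omega_j(\theta_\Pi^\vee))\\ \hline
E_6&16,22,30,42,30,16&1,2,2,3,2,1\\
E_7&34,49,66,96,75,52,27&2,2,3,4,3,2,1\\
E_8&92,136,182,270,220,168,114,58&2,3,4,6,5,4,3,2\\
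F_4&22,42,30,16&2,3,2,1
\end{array}
\]
Summing the coroots of the cascade gives the following values of $m_j$, which we list together with $\mathfrak k=\mathrm{Lie}(K)$.
\begin{itemize}
\item[$A_l$:] $m_j=\min(j,l+1-j)$; \ $\mathfrak k=\mathfrak{so}(l+1)$.
\item[$B_l$:] $m_j=2\lceil j/2\rceil$ for $j<l$, and $m_l=\lceil l/2\rceil$; \ $\mathfrak k=\mathfrak{so}(l)\oplus\mathfrak{so}(l+1)$.
\item[$C_l$:] $m_j=j$; \ $\mathfrak k=\mathfrak u(l)$.
\item[$D_l$:] $m_j=2\lceil j/2\rceil$ for $j\le l-2$, and $m_{l-1}=m_l=\lfloor l/2\rfloor$; \ $\mathfrak k=\mathfrak{so}(l)\oplus\mathfrak{so}(l)$.
\item[$E_6$:] $(2,2,4,6,4,2)$; \ $\mathfrak k=\mathfrak{sp}(4)$.
\item[$E_7$:] $(2,5,6,8,7,4,3)$; \ $\mathfrak k=\mathfrak{su}(8)$.
\item[$E_8$:] $(4,8,10,14,12,8,6,2)$; \ $\mathfrak k=\mathfrak{so}(16)$.
\item[$F_4$:] $(2,6,4,2)$; \ $\mathfrak k=\mathfrak{sp}(1)\oplus\mathfrak{sp}(3)$.
\item[$G_2$:] $(2,2)$; \ $\mathfrak k=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$.
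\end{itemize}

\begin{Proposition}\label{prop:upper}
In every type, $o_j\le m_j$ for all $j$.
\end{Proposition}

\begin{proof}
\emph{Classical types and $G_2$.} It suffices to check the hypothesis of (A) at each step of the cascade. For $G_2$ only $\Pi$ and a single node occur.

In a classical type, use the defining representation, with $\n$ upper triangular. A diagram $J$ of the cascade with $|J|>1$ corresponds to a central diagonal block of the same classical series, and $\pi_J$ extracts this block. Let $k$ be the height of $\theta_J$. It is odd outside type $A$, so the matrix power $\Lambda^k$ lies in $\z$, and $\pi_J(\Lambda^k)=\Lambda_J^k$. The matrix $\Lambda_J$ has a Jordan block of size at least $k+1$. So $\Lambda_J^k$ is a nonzero multiple of $e_{\theta_J}$.

In the remaining types, each $k$ used below is an exponent, and divisibility identifies the index $j$ in (B).

\emph{Type $E_6$.} By Lemma \ref{lem:nil} b), $o_1=o_6$ and $o_3=o_5$. Rule (B) with $k=8,11,7$ gives $o_1\le2$, $o_2\le2$, $o_4\le6$.

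With $k=4$, it shows that $S_1$ or $S_6$ contains $t_4^4$. Let $J=\Pi'=\{1,3,4,5,6\}$, of type $A_5$. Since $4>2$, rule (C) gives $\pi_J\xi_4\ne0$. Here $(n_j^J)=(5,8,9,8,5)$, so (B) gives $o_3^J\le2$ or $o_5^J\le2$. By (A), $o_3=o_5\le2+2$.

\emph{Type $E_7$.} Rule (B) with $k=17,11,13,9$ gives $o_1\le2$, $o_3\le6$, $o_6\le4$, $o_7\le3$.

With $k=7$, it shows that $S_2$ contains $t_7^7$. Let $J=\Pi'=\{2,\dots,7\}$, of type $D_6$. Since $7>4$, rule (C) gives $\pi_J\xi_7\ne0$. Here $(n_j^J)=(15,15,28,24,18,10)$, so $o_4^J\le4$ by (B), and $o_4\le4+4$ by (A). Now (D) gives $2o_2\le2+8$ and $2o_5\le2+8+4$.

\emph{Type $E_8$.} Rule (B) with $k=23,17,19,29$ gives $o_1\le4$, $o_2\le8$, $o_7\le6$, $o_8\le2$.

Let $J=\Pi'$, of type $E_7$, so that $J'$ has type $D_6$. By (B), $S_2$ contains $t_{17}^8$ and $S_3$ contains $t_{13}^{14}$. Since $8>6$ and $14>8$, rule (C) gives $\pi_J\xi_{17}\ne0$ and $\pi_J\xi_{13}\neq0$. The first fact allows (A) for $J$, because $\theta_J$ has height $17$. The second gives $o_6^J\le4$ by (B), so $o_6\le4+4$.

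By (B) with $k=7$, either $S_3$ contains $t_7^{26}$ or $S_6$ contains $t_7^{24}$. The coefficients of $\alpha_1$ and $\alpha_8$ add up to $14+8=22$ in $2\omega_3$, and to $12+8=20$ in $2\omega_6$. In either case (C) gives $\pi_{J'}\xi_7\ne0$. So $o_4^{J'}\le4$ as before, and two applications of (A) give $o_4\le6+4+4$. Now (D) gives $2o_3\le2+4+14$ and $2o_5\le2+14+8$.

\emph{Type $F_4$.} The exponents are $1,5,7,11$. Rule (B) with $k=11,7$ gives $o_1\le2$ and $o_2\le6$.

With $k=5$, it shows that $S_3$ contains $t_5^6$. Let $J=\Pi'=\{2,3,4\}$, of type $C_3$. Since $6>4$, rule (C) gives $\pi_J\xi_5\neq0$. As $\theta_J$ has height $5$, (A) applies to $J$, and $o_4\le1+1$. Since $S_4$ has weight $16$, it must contain $t_5t_{11}$.

At the point $\xi_7$, homogeneity and (B) show that exactly $S_1,S_3,S_4$ vanish. The set $\{3,4\}$ has type $A_2$, so by Lemma \ref{lem:orders} the polynomial $S_4(\xi_7+t\Lambda)$ has order $2$ at $t=0$. Thus $S_4$ contains $t_1^2t_7^2$. On $t_1=0$, homogeneity now gives
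\[
S_4=c_0t_5t_{11},\qquad\partial_{t_1}S_4=c_1t_5^3,\qquad\partial_{t_1}^2S_4=c_2t_7^2,\qquad c_0c_2\ne0 .
\]
By \eqref{bil}, $\kappa_4S_3=c_0c_2t_5t_7^2t_{11}-c_1^2t_5^6$ on $t_1=0$. Hence $o_3\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Propositions \ref{prop:lower} and \ref{prop:upper} give the multiplicities and their sum. It remains to identify the $m_O$.

The degrees are $2,4,\dots,2k$ for $\mathfrak{so}(2k+1)$ and $\mathfrak{sp}(k)$, and $2,4,\dots,2k-2,k$ for $\mathfrak{so}(2k)$. They are $1,\dots,k$ for $\mathfrak u(k)$, and $2,\dots,k$ for $\mathfrak{su}(k)$. The involution $-w_*$ is $j\mapsto l+1-j$ in $A_l$, exchanges $l-1$ and $l$ in $D_l$ with $l$ odd, and is $(1\,6)(3\,5)$ in $E_6$. It is trivial otherwise. Comparison with the list above shows that the $m_O$ are the degrees of $K$ in each case.
\end{proof}

\section{The polynomial $p(q)$ and the graph of incidence numbers}\label{sec:pq}

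\subsection{The polynomial $p(q)$ as a mapping degree}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Let $\lambda$ be the spectrum and $\sigma$ the sign vector of $a$. We show that the sum equals the polynomial $p_\sigma(q)$ of \eqref{peps}.

The polynomial $I_k(L)$ is $I_k(b)$ plus terms of lower degree in $b$, and the $I_k$ have no common zero on $\h\setminus\{0\}$. So $b$ is bounded whenever $a$ and $I(L)$ are bounded.

By Lemma \ref{lem:jacobi} b), the set $Y$ of $L\in Z$ with spectrum $\lambda$ and signs $\sigma$ is a smooth $l$-manifold. We orient it by the form $da\wedge db/dI$. Its projection to the orthant of sign $\sigma$ is proper. The critical points of this projection are the zeros of $\mathcal J$, and elsewhere its local degree is $\sgn\mathcal J$. Almost all $a$ are regular values by Sard's theorem.

By Corollary \ref{cor:eta}, the set $Y_k=\{\eta=k\}$ is open and closed in $Y$. The coefficient of $q^k$ in our sum is the degree of the projection of $Y_k$. The sum is therefore independent of the regular value $a$ in the orthant.

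Suppose first that $\lambda$ is regular, and take all $|a_j|<\delta$ with $\delta$ small. By the bound on $b$ and the implicit function theorem, the equation $I(L)=I(\lambda)$ has exactly $|W|$ real solutions, one near each $\Lambda+w^{-1}\lambda$. Let $U_{w,\sigma}$ be the set of solutions near this point with signs $\sigma$. It is connected, and on it $\sgn\mathcal J=(-1)^{\ell(w_*)-\ell(w)}$.

Define $\epsilon$ by $\epsilon(w\alpha_j)=\sigma_j$, and choose $L\in U_{1,\epsilon}$. On $U_{1,\epsilon}$ we have $a_j'/a_j=-\alpha_j(b)>0$. So the trajectory of $L$ stays in this set for $t<0$, and $\epsilon(L)=\epsilon$. By \eqref{vertex} and Proposition \ref{prop:regular}, the points $L(Rx)$ of that proposition lie in $U_{w,\sigma}$ for large $R$ and have $\eta=\eta(w,\epsilon)$. This is then the value of $\eta$ on all of $U_{w,\sigma}$.

The substitution $\alpha\mapsto-w^{-1}\alpha$ in \eqref{eta} gives $\eta(w,\epsilon)=\eta(w^{-1},\sigma)$. Summing over $w$, we obtain $p_\sigma(q)$.

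If $\lambda$ is singular, keep $a$ fixed and move $\lambda$ to a nearby regular element. Since $\mathcal J\ne0$ on $\mathcal F$ and $b$ stays bounded, the points of $\mathcal F$ move continuously and no new ones appear. The signs of $\mathcal J$ do not change, and by Corollary \ref{cor:eta} neither do the values of $\eta$.
\end{proof}

In particular, for any real spectrum and almost all negative $a$, the number of real Lax matrices in $\mathcal F$ is at least the sum of the absolute values of the coefficients of $p(q)$.

\subsection{Components of the polytope and edges of the graph}
In the notation of Section \ref{sec:regular}, $\Gamma_\epsilon$ is the closure of the orbit $\{g\exp(x)g^{-1}B\}$ in $G/B$. By \cite{At} it is homeomorphic to a convex polytope, with the orbit as interior. The vertex $w$ is the limit of the orbit along rays in the chamber of $w$. By definition \cite[Definition 3.4]{CK}, a Bruhat cover $w<w'$ is an edge of $\mathcal G_\epsilon$ when
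\begin{equation}\label{edge}
\eta(w,\epsilon)=\eta(w',\epsilon),\qquad w^{-1}\epsilon=w'^{-1}\epsilon .
\end{equation}

\begin{Proposition}
If two vertices $w,w'$ lie in one component of $\Gamma_\epsilon\setminus\mathcal D_0$, then \eqref{edge} holds. In particular, every Bruhat cover within a component is an edge of $\mathcal G_\epsilon$.
\end{Proposition}

\begin{proof}
A connected, relatively open subset of a convex polytope meets the interior in a connected set. So the signs of the $a_j$ are constant on the interior part of the component, and by Corollary \ref{cor:eta} so is $\eta(L(x))$. Proposition \ref{prop:regular} evaluates both near each vertex.
\end{proof}

\begin{Example}
The converse can fail. In type $A_3$ take $\lambda=(-2,-1,1,2)$ and $\epsilon=(+-+)$. The cover $w=s_2s_3<w'=s_1s_2s_3$ satisfies \eqref{edge}, with $\eta=2$ and signs $(-+-)$. Let $x_1,\dots,x_4$ be the diagonal entries of $L$. They are $(-2,1,2,-1)$ at $w$ and $(-1,1,2,-2)$ at $w'$.

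Put $P_1=(z-x_1)(z-x_2)-a_1$ and $P_2=(z-x_3)(z-x_4)-a_3$. Expanding the characteristic polynomial gives
\[
F(z):=P_1P_2=(z^2-1)(z^2-4)+a_2(z-x_1)(z-x_4).
\]
Suppose that a path with signs $(-+-)$ joins a point near $w$ to a point near $w'$.

The four numbers $x_1,x_4,P_1(0),P_2(0)$ are negative at the start, and they stay negative. Indeed, as long as they are $\le0$ we have $P_1(0)P_2(0)=4+a_2x_1x_4>0$. Also, $x_1=0$ would give $P_1(0)=-a_1>0$, and likewise for $x_4$.

So each $P_i$ has exactly one negative root. The two negative roots exchange order along the path, so at some point they have a common value $y<0$. The roots of $F$ add up to zero. Hence $-y$ is the midpoint of the two positive roots, and $F(-y)\le0$. But
\[
F(-y)=F(-y)-F(y)=2a_2(x_1+x_4)y>0 .
\]
Thus $w$ and $w'$ lie in different components.
\end{Example}

\begin{thebibliography}{BBDF}

\bibitem[AvM]{AvM} M. Adler and P. van Moerbeke, \emph{The Toda lattice, Dynkin diagrams, singularities and Abelian varieties}, Invent. Math. 103 (1991), 223--278.

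\bibitem[At]{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

\bibitem[BBDF]{BBDF} T. Backhaus, L. Bossinger, C. Desczyk and G. Fourier, \emph{The degree of the Hilbert--Poincar\'e polynomial of PBW-graded modules}, arXiv:1408.0901.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001), 77--128.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, Paris, 1968.

\bibitem[BC]{BC} F. Brenti and A. Carnevale, \emph{Odd length in Weyl groups}, Algebr. Comb. 2 (2019).

\bibitem[CK1]{CK} L. Casian and Y. Kodama, \emph{Toda lattice, cohomology of compact Lie groups and finite Chevalley groups}, Invent. Math. 165 (2006), 163--208; arXiv:math/0504329, whose numbering we use.

\bibitem[CK2]{CK2} L. Casian and Y. Kodama, \emph{Singular structure of Toda lattices and cohomology of certain compact Lie groups}, arXiv:math/0602229.

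\bibitem[FH]{FH} H. Flaschka and L. Haine, \emph{Vari\'et\'es de drapeaux et r\'eseaux de Toda}, Math. Z. 208 (1991), 545--556.

\bibitem[GS]{GS} M. Gekhtman and M. Shapiro, \emph{Completeness of real Toda flows and totally positive matrices}, Math. Z. 226 (1997), 51--66.

\bibitem[KS]{KS} Y. Kodama and B. Shipman, \emph{Fifty years of the finite nonperiodic Toda lattice: a geometric and topological viewpoint}, arXiv:1802.02128.

\bibitem[KY]{KY} Y. Kodama and J. Ye, \emph{Toda lattices with indefinite metric II: Topology of the iso-spectral manifolds}, Physica D 121 (1998), 89--108; arXiv:solv-int/9609001.

\bibitem[K1]{K63} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem[K2]{K78} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978), 101--184.

\bibitem[K3]{K12} B. Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. 12 (2012), 605--620; arXiv:1101.5382, whose numbering we use.

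\bibitem[Pa]{Pa} D. I. Panyushev, \emph{Combinatorial and geometric constructions associated with the Kostant cascade}, arXiv:2205.09994.

\bibitem[St]{St} J. R. Stembridge, \emph{Sign-twisted Poincar\'e series and odd inversions in Weyl groups}, Algebr. Comb. 2 (2019).

\end{thebibliography}

\end{document}
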